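\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem*{stm}{Statement M}
\newtheorem*{hyp}{Hypothesis H}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Rc}{R_{\operatorname{cls}}}

\title[Indefinite trace forms and universal lattices]{Indefinite trace forms and ranks of universal lattices over real multiquadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11A55, 11E12, 11E20, 11H55, 11R20, 11R80}
\keywords{universal lattice, indecomposable element, multiquadratic field, trace form}

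\begin{document}

\begin{abstract}
A theorem of Man states that, for almost all real multiquadratic fields of degree $2^n$, the rank of a universal lattice and the number of indecomposables exceed explicit powers of the discriminant. Its proof uses an estimate of Kala, Yatsyna and \.Zmija on continued fractions, and we point out a gap in the proof of that estimate. By a short elementary argument which avoids continued fractions, we prove Man's inequalities for a proportion at least $1-1/(2^n-2)$ of the fields, for every $n\ge2$. The proportion tends to $1$ if the exponents are allowed to tend to $0$. We obtain the full theorem only conditionally, by a short deduction from the estimate in question.
\end{abstract}

\maketitle

\section{Introduction}

Four squares suffice to represent every positive integer, but over a totally real number field $K$ this simple picture rarely survives. By a theorem of Siegel \cite{Si}, the set $\OO_K^+$ of totally positive integers consists of sums of squares only if $K=\Q$ or $\Q(\sqrt5)$. The obstruction comes from the \emph{indecomposable} elements of $\OO_K^+$, those which are not sums of two elements of $\OO_K^+$. Their number modulo totally positive units is denoted by $\iota(K)$.

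By a \emph{lattice} over $K$ we mean a finitely generated torsion-free $\OO_K$-module $\Lambda$ with a quadratic form $Q$ that maps $\Lambda\setminus\{0\}$ into $\OO_K^+$. Its rank is $\dim_KK\Lambda$. It is \emph{universal} if every element of $\OO_K^+$ is a value of $Q$, and \emph{classical} if $B_Q(v,w)=\frac12(Q(v+w)-Q(v)-Q(w))$ lies in $\OO_K$ for all $v,w\in\Lambda$. Universal classical lattices always exist \cite{HKK}. Let $R(K)$ and $\Rc(K)$ be the least ranks of a universal lattice and of a universal classical lattice.

These ranks are unbounded among real quadratic fields by work of Blomer and Kala \cite{BK}, and among real multiquadratic fields of each degree by work of Kala and Svoboda \cite{KS}. Kala, Yatsyna and \.Zmija \cite{KYZ} stated power lower bounds for almost all real quadratic fields, and Man \cite{Man} extended them as follows. Put
\[
a_n=\begin{cases}\frac1{72}&\text{if }n=2,\\[2pt] \frac1{12(2^n-1)^2}&\text{if }n\ne2,\end{cases}
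\qquad
b_n=\begin{cases}\frac1{24}&\text{if }n=1,\\[2pt] \frac1{12(2^n-1)(2^{n+1}-1)}&\text{if }n\ne1.\end{cases}
\]
All densities refer to the real multiquadratic fields of degree $2^n$, ordered by the discriminant $\Delta_K$, and ``almost all'' means density $1$.

\begin{stm}[{\cite[Theorems 1.1 and 1.2]{Man}}]
Let $n\ge1$ and $\varepsilon>0$. Almost all real multiquadratic fields $K$ of degree $2^n$ satisfy
\begin{equation}\label{eq:M}
\Rc(K)\ge\Delta_K^{a_n-\varepsilon},\qquad \iota(K)\ge\Delta_K^{a_n-\varepsilon},\qquad R(K)\ge\Delta_K^{b_n-\varepsilon}.
\end{equation}
\end{stm}

Our aim was a simple, self-contained proof of Statement M, and \emph{we achieve this only in part}. The main analytic input of \cite{Man} is \cite[Corollary 2.13]{KYZ}. In the arXiv version of \cite{KYZ}, the only one we have examined, the proof of this estimate passes through a false covering statement (see Section~\ref{sect:gap}). We have no reason to doubt the estimate itself, but we cannot repair its proof. We therefore use a different mechanism, which is available for $n\ge2$ and gives a bound for each individual field.

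\begin{thm}\label{thm:each}
Let $K$ be a real multiquadratic field of degree $d=2^n\ge4$, and let $q<r$ be the two largest squarefree integers whose square roots lie in $K$. Then
\[
\min\{\Rc(K),\ \iota(K),\ R(K)^3\}\gg_n (r/q)^{(d-2)/8}.
\]
\end{thm}

The ratio $r/q$ is usually large, and a routine count gives the following.

\begin{thm}\label{thm:density}
Let $n\ge2$ and $\eta>0$. The real multiquadratic fields $K$ of degree $2^n$ with
\[
\Rc(K)\ge\Delta_K^{\eta},\qquad\iota(K)\ge\Delta_K^{\eta},\qquad R(K)\ge\Delta_K^{\eta/3}
\]
have lower density at least $1-2^{n+3}\eta$.
\end{thm}

\begin{cor}\label{cor:main}
Let $n\ge2$.
\begin{enumerate}
\item The inequalities \eqref{eq:M} hold, even with $\varepsilon=0$, on a set of fields of lower density at least $1-1/(2^n-2)$.
\item If $\psi(x)\to0$ as $x\to\infty$, however slowly, then $\Rc(K)$, $\iota(K)$ and $R(K)$ are at least $\Delta_K^{\psi(\Delta_K)}$ for almost all $K$. In particular, the fields for which one of these invariants is below a given constant have density zero.
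\end{enumerate}
\end{cor}

These results are unconditional. They fall short of Statement M in two ways: they omit $n=1$, and they give either Man's exponents or density $1$, but not both at once. For the full statement we need the same input as \cite{Man}, a special case of which is recorded as Hypothesis~H in Section~\ref{sect:cond}.

\begin{thm}\label{thm:cond}
Hypothesis H implies Statement M for every $n\ge1$.
\end{thm}

This deduction follows Man's strategy, with one sum over the largest quadratic subfield in place of his dyadic decomposition in $2^n-1$ variables. We do not treat the explicit counting estimates \cite[Theorems 1.3 and 1.4]{Man}.

Let us describe the idea behind Theorem~\ref{thm:each} and its sources. The method of Yatsyna \cite{Ya19} and Kala--Tinkov\'a \cite{KT}, used in \cite{KYZ,Man} and recently in \cite{Ol,Ya26}, starts from a totally positive element $\delta$ of the codifferent such that $\Tr(\delta\alpha)=1$ for many $\alpha\in\OO_K^+$. The difficulty lies in finding $\delta$. We give up total positivity and simply take a rational multiple of $1/\sqrt r$. The form $\Tr(\delta Q)$ is then indefinite, but this does no harm if the elements $\alpha$ are small at the embeddings where $\delta$ is negative. Such elements are found by rounding. We have not seen this use of an indefinite trace form elsewhere. The other ingredients are known: forcing orthogonality by the Cauchy--Schwarz inequality goes back to \cite{BK}, lattice points in a hyperplane $\Tr(\delta\alpha)=1$ are counted geometrically in \cite{Ol,Ya26}, and the polynomial argument below is that of Delsarte--Goethals--Seidel and Koornwinder \cite{DGS,Ko}, whose bound was applied to integral lattices by Regev and Stephens-Davidowitz \cite{RS}.

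Section~\ref{sect:pre} contains a parametrisation of multiquadratic fields and a criterion for large rank. The unconditional results are proved in Section~\ref{sect:den}. In Section~\ref{sect:cond} we prove Theorem~\ref{thm:cond} and explain the gap.

\subsection*{Notations}
We write $d=[K:\Q]$ and $\Tr=\Tr_{K/\Q}$. The letter $\sigma$ runs over the real embeddings of $K$, and we regard $K$ as a subset of $\R^d$ through them. The Euclidean norm is $\|\cdot\|$. Implied constants may depend on $n$ and $\varepsilon$.

\section{Preliminaries}\label{sect:pre}

\subsection{Multiquadratic fields}\label{sect:mf}
We use the standard parametrisation, as in \cite[Section 3.2]{Man}. Let $d=2^n$ and $V=\F_2^n\setminus\{0\}$. Call a tuple $\gamma=(\gamma_j)_{j\in V}$ of positive integers \emph{admissible} if $P=\prod_j\gamma_j$ is squarefree, and put
\[
A_i=\prod_{j:\ i\cdot j=1}\gamma_j\qquad(i\in V).
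\]
Every homomorphism $\F_2^n\to\Q_{>0}^\times/\Q^{\times2}$ has the form $i\mapsto A_i$ for exactly one admissible tuple, because the parity of the exponent of each prime is a linear form in $i$. If the homomorphism is injective, as it is when all $\gamma_j>1$, then $K=\Q(\sqrt{A_i}:i\in V)$ has degree $d$. Each real multiquadratic field of degree $d$ thus comes from exactly $|\mathrm{GL}_n(\F_2)|$ tuples. Its discriminant is the product of the discriminants of its quadratic subfields, so
\begin{equation}\label{eq:disc}
\Delta_K=4^e\prod_{i\in V}A_i=4^eP^{d/2},\qquad e=\#\{i\in V:A_i\not\equiv1\bmod4\}.
\end{equation}

\subsection{A criterion for large rank}
No assumption on the signs of $\delta$ is made in the next statement.

\begin{prp}\label{prp:crit}
Let $K$ be totally real of degree $d$, and let $\delta\in K$ be such that $\Tr(\delta\OO_K)\subseteq\Z$. Suppose that $k\in\N$ and $\alpha_1,\dots,\alpha_N\in\OO_K^+$ satisfy
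\begin{equation}\label{eq:crit}
\Tr(\delta\alpha_i)=k\quad\text{for all }i,\qquad
\sum_\sigma|\sigma(\delta)|\sqrt{\sigma(\alpha_i\alpha_j)}<k\quad\text{for all }i\ne j.
\end{equation}
Then $N\le(d\Rc(K))^{2k-1}$ and $N\le(dR(K))^{4k-1}$. If $k=1$, then also $N\le2^dd\,\iota(K)$.
\end{prp}

\begin{proof}
Let $(\Lambda,Q)$ be universal of rank $R$. Take $m=1$ in the classical case and $m=2$ in the general case, and put $M=km$. Then $b(v,w)=m\Tr(\delta B_Q(v,w))$ is a bilinear form on the $dR$-dimensional $\Q$-space $K\Lambda$, with integer values on $\Lambda$. Choose $v_i\in\Lambda$ with $Q(v_i)=\alpha_i$. The Cauchy--Schwarz inequality gives $|\sigma(B_Q(v_i,v_j))|\le\sqrt{\sigma(\alpha_i\alpha_j)}$. Hence $b(v_i,v_i)=M$, and $|b(v_i,v_j)|\le M-1$ for $i\ne j$. The polynomial
\[
f_i(v)=b(v_i,v)\prod_{l=1}^{M-1}\Big(b(v_i,v)^2-\frac{l^2}{M}\,b(v,v)\Big)
\]
therefore vanishes at $v_j$ exactly when $j\ne i$. So $f_1,\dots,f_N$ are linearly independent forms of degree $2M-1$ in $dR$ variables, and $N\le(dR)^{2M-1}$.

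Now let $k=1$. Write $\alpha_i$ as a sum of indecomposables, and pick a summand $\beta_i$ with $\Tr(\delta\beta_i)\ne0$. Modulo squares of units, the indecomposables form at most $2^d\iota(K)$ classes. Suppose that $\beta_i=\beta\epsilon_i^2$ for all $i\in I$, with units $\epsilon_i$. Since $\sigma(\beta_i)\le\sigma(\alpha_i)$, condition \eqref{eq:crit} gives $|\Tr(\delta\beta\epsilon_i\epsilon_j)|<1$ for distinct $i,j\in I$. The integer matrix $(\Tr(\delta\beta\epsilon_i\epsilon_j))_{i,j\in I}$ is thus diagonal and nonsingular. So the $\epsilon_i$ are linearly independent over $\Q$, and $|I|\le d$.
\end{proof}

\section{Density results}\label{sect:den}

Throughout this section $d=2^n\ge4$.

\subsection{Proof of Theorem \ref{thm:each}}
Put $\chi(\sigma)=\sigma(\sqrt r)/\sqrt r=\pm1$, so that each sign occurs $d/2$ times, and let $\ell(x)=\sum_\sigma\chi(\sigma)x_\sigma$ for $x\in\R^d$. For $\alpha\in\OO_K$, the number $\ell(\alpha)=\sqrt r\,\Tr(\alpha/\sqrt r)$ is both an algebraic integer and a rational multiple of $\sqrt r$. As $r$ is squarefree and $\ell(\sqrt r)\neq0$, we have $\ell(\OO_K)=h\Z$ for a positive integer multiple $h$ of $\sqrt r$. Take $\delta=1/h$. Then
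\[
\Tr(\delta\alpha)=\ell(\alpha)/h\in\Z\quad(\alpha\in\OO_K),\qquad|\sigma(\delta)|=1/h.
\]

Fix $\alpha_0\in\OO_K$ with $\ell(\alpha_0)=h$. The kernel of $\ell$ has a basis consisting of $1$ and the $\sqrt{A_i}$ with $A_i\ne r$. These $d-1$ vectors lie in $\OO_K$, and their coordinates are at most $\sqrt q$ in absolute value. Given $x\in\R^d$ with $\ell(x)=h$, expand $x-\alpha_0$ in this basis and round the coefficients to nearest integers. This yields $\alpha\in\OO_K$ with
\[
\ell(\alpha)=h,\qquad|\sigma(\alpha)-x_\sigma|<\tfrac d2\sqrt q\quad\text{for all }\sigma.
\]

Let $S$ be the set of unit vectors $z\in\R_{\ge0}^d$ with $z_\sigma=0$ whenever $\chi(\sigma)=-1$. For $z\in S$, the point with coordinates $x_\sigma=hz_\sigma^2+\frac d2\sqrt q$ satisfies $\ell(x)=h$. Let $\alpha_z$ be the element obtained by rounding it. With $\kappa=d(q/r)^{1/4}$, the inequality $h\ge\sqrt r$ gives
\[
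\Tr(\delta\alpha_z)=1,\qquad z_\sigma^2<\frac{\sigma(\alpha_z)}h<z_\sigma^2+\frac{\kappa^2}d.
\]
So $\alpha_z$ is totally positive, and the vector $w_z=\big(\sqrt{\sigma(\alpha_z)/h}\,\big)_\sigma$ satisfies $\|w_z\|^2<1+\kappa^2$ and $\|w_z-z\|<\kappa$. If $z,z'\in S$ and $\|z-z'\|\ge4\kappa$, then $\|w_z-w_{z'}\|>2\kappa$, and therefore
\[
\sum_\sigma|\sigma(\delta)|\sqrt{\sigma(\alpha_z\alpha_{z'})}
=w_z\cdot w_{z'}
=\frac{\|w_z\|^2+\|w_{z'}\|^2-\|w_z-w_{z'}\|^2}2<1-\kappa^2.
\]
Thus any $N$ points of $S$ at mutual distance at least $4\kappa$ give elements satisfying \eqref{eq:crit} with $k=1$. To find such points, let $d/2-1$ of the $d/2$ available coordinates run over the multiples of $4\kappa$ in $[0,d^{-1/2}]$, and determine the last one from $\|z\|=1$. We get
\[
N\ge(4\kappa\sqrt d)^{-(d/2-1)}\gg(r/q)^{(d-2)/8},
\]
and Proposition~\ref{prp:crit} completes the proof.\qed

\subsection{Sizes of the quadratic subfields}
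Let $\Sigma=\{x\in\R_{\ge0}^V:\sum_jx_j=1\}$, a simplex of dimension $d-2$, and let $\mu$ be the uniform probability measure on it. To a tuple $\gamma$ with $P>1$ we attach the point $x(\gamma)=(\log\gamma_j/\log P)_j\in\Sigma$. The following count is of a standard kind; compare \cite{Wr} for the total number of fields and \cite{JR} for a closely related sieve.

\begin{prp}\label{prp:count}
There is a constant $c=c(n)>0$ with the following property. Let $\Omega\subseteq\Sigma$ have boundary of measure zero, and put $Y=X^{2/d}$. As $X\to\infty$, the number of admissible tuples which define a field $K$ of degree $d$ with $\Delta_K\le X$, and which satisfy $x(\gamma)\in\Omega$, is
\[
(c\,\mu(\Omega)+o(1))\,Y(\log Y)^{d-2}.
\]
\end{prp}

\begin{proof}
It suffices to treat one residue class of tuples modulo $4$ with $4\nmid P$. By \eqref{eq:disc}, on this class $\Delta_K\le X$ means $P\le c'Y$ for a constant $0<c'\le1$. For fixed $T\ge1$, only $O_T(Y(\log Y)^{d-3})$ tuples with $P\le Y$ have an entry $\gamma_j\le T$, and the same bound holds for the corresponding volume. We discard these tuples. The remaining admissible ones all define fields of degree $d$.

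Fix $0<\xi<1$ and tile $(T,\infty)^V$ by boxes $\prod_j(\Gamma_j,(1+\xi)\Gamma_j]$. A box of volume $W$ contains $(\rho+o(1))W$ admissible tuples of our class, uniformly as $T\to\infty$, where
\[
\rho=4^{1-d}\prod_{p>2}\Big(1-\frac1p\Big)^{d-1}\Big(1+\frac{d-1}p\Big)>0.
\]
Indeed, the conditions $p^2\nmid P$ for $p\le p_0$ are handled by the Chinese remainder theorem. A side of the box contains at most $2\Gamma_j/g$ multiples of any $g\in\N$, so the primes $p>p_0$ remove only $O_\xi(W\sum_{p>p_0}p^{-2})=O_\xi(W/p_0)$ further tuples.

Within a box, $P$ varies by a factor of at most $(1+\xi)^{d-1}$, and $x(\gamma)$ varies by $O(1/\log P)$. In the coordinates $(P,x)$, Lebesgue measure on $(1,\infty)^V$ is a constant multiple of $(\log P)^{d-2}\,dP\,d\mu(x)$, as one sees by substituting $\gamma_j=P^{x_j}$. Sum over the boxes contained in the region $\{P\le c'Y,\ x\in\Omega\}$ for a lower bound, and over the boxes meeting it for an upper bound. The claim follows on letting $X\to\infty$, then $T\to\infty$, and then $\xi\to0$.
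\end{proof}

\subsection{Proof of Theorem \ref{thm:density} and Corollary \ref{cor:main}}

\begin{proof}[Proof of Theorem \ref{thm:density}]
We may assume $8d\eta<1$. Choose $t$ with $8d\eta/(d-2)<t<1$. For $i\in V$ put $y_i(x)=\sum_{i\cdot j=1}x_j$, so that $A_i=P^{y_i(x(\gamma))}$. The sets
\[
\Sigma_i=\{x\in\Sigma:\ y_i(x)>y_{i'}(x)\text{ for all }i'\ne i\}
\]
are disjoint and cover $\Sigma$ up to measure zero. Let $g_i\in\Sigma$ have $j$-th coordinate $2/d$ if $i\cdot j=1$, and $0$ otherwise. Then $y_i(g_i)=1$, and $y_{i'}(g_i)=\frac12$ for $i'\ne i$. Hence on the set
\[
\Omega_i=(1-t)\Sigma_i+tg_i
\]
the function $y_i$ exceeds every other $y_{i'}$ by more than $t/2$. In particular the $\Omega_i$ are disjoint, and their union $\Omega$ has measure $(1-t)^{d-2}\ge1-(d-2)t$.

If $x(\gamma)\in\Omega$, then $r/q>P^{t/2}\gg\Delta_K^{t/d}$. Since $t(d-2)/(8d)>\eta$, Theorem~\ref{thm:each} gives the three required inequalities once $\Delta_K$ is large. Every field comes from the same number of tuples, so by Proposition~\ref{prp:count} these inequalities hold with lower density at least $1-(d-2)t$. Now let $t$ decrease to $8d\eta/(d-2)$.
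\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For (1), take $\eta=1/(8d(d-2))$. Then $\eta>a_n$: for $n=2$ we have $\eta=\frac1{64}$, and otherwise we use $d(d-2)<(d-1)^2$. Also $\eta/3>b_n$, because $2d(d-2)<(d-1)(2d-1)$. For (2), fix $\eta>0$. We have $\psi(\Delta_K)\le\eta/3$ for all but finitely many $K$, so the exceptional set has upper density at most $8d\eta$. Finally let $\eta\to0$.
\end{proof}

\section{The full statement}\label{sect:cond}

For squarefree $D>1$, let $\omega_D=\frac{1+\sqrt D}2$ if $D\equiv1\pmod4$, and $\omega_D=\sqrt D$ otherwise. Write $\omega_D=[u_0;u_1,u_2,\dots]$. Call $D$ \emph{$\varepsilon$-bad} if $u_{2i+1}\le D^{1/12-\varepsilon}$ for all $i\ge0$.

\begin{hyp}
For each $0<\varepsilon<\frac1{12}$, the number of $\varepsilon$-bad $D\le Z$ is $O(Z^{1-\varepsilon})$.
\end{hyp}

The estimate \cite[Corollary 2.13]{KYZ}, as quoted in \cite[Proposition 3.3]{Man}, asserts that for $B\ge2$ and $Z>B^4(\log Z)^4$ the number of $D\le Z$ with all $u_{2i+1}\le B$ is
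\[
\ll B^{3/2}Z^{7/8}(\log Z)^{3/2}+B^3Z^{3/4}(\log Z)^2.
\]
Taking $B=\lceil Z^{1/12-\varepsilon}\rceil$ in it would give Hypothesis H.

\subsection{Proof of Theorem \ref{thm:cond}}
Let $d=2^n\ge2$ and $0<\varepsilon<\frac1{12}$. Consider the fields with $\Delta_K\le X$, and put $Y=X^{2/d}$. There are $\gg Y$ of them, by Proposition~\ref{prp:count} or, for $n=1$, by the positive density of squarefree integers. Let $r=\max_iA_i$. Then $r\mid P$, and \eqref{eq:disc} gives
\[
P\le Y,\qquad r\ge P^{1/2},\qquad r\gg\Delta_K^{1/(d-1)}.
\]
By the divisor bound, each value of $P$ belongs to $O(Y^{\varepsilon/8})$ fields. Treating $P\le Y^{1/2}$ separately, we see from Hypothesis H and partial summation that the number of fields for which $r$ is $\varepsilon$-bad is
\[
\ll Y^{\varepsilon/8}\bigg(Y^{1/2}+\sum_{\substack{D>Y^{1/4}\\ D\ \varepsilon\text{-bad}}}\frac YD\bigg)\ll Y^{1-\varepsilon/8}.
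\]
So for almost all $K$, the number $\omega=\omega_r$ has a partial quotient $u=u_{2i+1}>r^{1/12-\varepsilon}$.

We now use the construction of \cite[Section 3]{KT} in $F=\Q(\sqrt r)$, with a prime denoting conjugation. Let $s/t$ be the convergent of $\omega$ of index $2i$, and put $\nu=t\omega-s$. Then $0<\nu<1/(ut)$ and $\nu'=\nu-t\sqrt{\Delta_F}<0$. Hence $\delta=-\nu'/\sqrt{\Delta_F}$ is totally positive, and $0<\delta\nu<t\nu<1/u$. A direct computation gives
\[
\Tr_{F/\Q}(\delta(x+y\omega))=tx+sy\qquad(x,y\in\Z).
\]
This linear form vanishes at $\nu$ and takes the value $1$ at some $\alpha\in\OO_F$. At least $u$ of the elements $\alpha_l=\alpha+l\nu$, $l\in\Z$, satisfy $0<\delta\alpha_l<1$. These are totally positive, because $(\delta\alpha_l)'=1-\delta\alpha_l$. By transitivity of the trace we have $\Tr(\delta\OO_K)\subseteq\Z$ and $\Tr(\delta\alpha_l)=d/2$. By the strict inequality of arithmetic and geometric means, \eqref{eq:crit} holds with $k=d/2$. Proposition~\ref{prp:crit} now gives
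\[
u\ll\Rc(K)^{d-1},\qquad u\ll R(K)^{2d-1}.
\]

The exponent equals $3$ for $\Rc$ when $n=2$, and for $R$ when $n=1$. In these two cases it can be replaced by $2$. Indeed, the vectors $v_i$ in the proof of Proposition~\ref{prp:crit} are then distinct vectors of norm $M=2$ in a positive definite integral $\Z$-lattice of rank $dR$. By the classification of root systems there are $O((dR)^2)$ such vectors; see \cite[Section 4]{RS}. As $u\gg\Delta_K^{(1/12-\varepsilon)/(d-1)}$ and $\varepsilon$ is arbitrary, we obtain the exponents $a_n$ and $b_n$ for the two ranks. The bound for $\iota(K)$ follows from the inequality $\Rc(K)\ll_d\iota(K)$, which holds for every totally real field of degree $d$ by \cite[Proposition 7.1]{KT} and \cite[Corollary 3.3]{KY}.\qed

\subsection{The status of Hypothesis H}\label{sect:gap}
Fix $B\ge2$, and let $E$ be the set of irrational numbers in $(0,1)$ whose partial quotients of odd index are all at most $B$. Step II of the argument in \cite[Section 2]{KYZ} (Theorem 2.5 in the arXiv version) implies that, for all $k,L\in\N$, the set $E$ can be covered by $O(k^2(B+L))$ intervals of total length at most
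\[
\Big(1-\frac1{3(B+2)}\Big)^{k/2}+\frac{2k}L.
\]
The discrepancy of $\omega_D$ modulo $1$ is later multiplied by this number of intervals. However, the cover constructed there has an interval for each choice of $2k-1$ partial quotients, ranging alternately up to $B$ and up to $L$. There are $B^kL^{k-1}$ such choices; the ranges have been added instead of multiplied.

No other cover has the asserted properties either. Take $k$ to be a large multiple of $\log L$, depending on $B$, and let $L\to\infty$. We would obtain covers of $E$ by at most $L^{1+o(1)}$ intervals $I$ of total length at most $L^{-1+o(1)}$. For $\frac12<\theta<1$, H\"older's inequality would give
\[
\sum_I|I|^\theta\le L^{1-2\theta+o(1)}\longrightarrow0,
\]
so $E$ would have Hausdorff dimension at most $\frac12$. But $E$ contains all numbers in $(0,1)$ whose partial quotients lie in $\{1,2\}$, and these form a set of dimension $0.53\ldots$ by a theorem of Good \cite{Go}.

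This refutes the intermediate step only. It does not refute Hypothesis H or Statement M. Nor does it affect the qualitative density zero theorem of \cite{KYZ}, for which equidistribution suffices, as the authors note. A repair of the power bound may need a new idea. For $n=1$, the invariant $\iota(K)$ is the sum of the partial quotients of odd index over one or two periods (see \cite[Section 2.2]{Man}). Statement M then says that, for almost all $D$, either one of these partial quotients or the length of the period exceeds a fixed power of $D$. For comparison, the best lower bound we know for the regulator that holds for almost all $D$ is $(\log D)^{3/2-o(1)}$, due to Diao \cite{Di}.

\end{document}
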